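# Graphs of words and the Poincaré–Birkhoff–Witt theorem in higher Verlinde categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a symmetric tensor category of characteristic $p>0$, antisymmetry and the Jacobi identity do not imply the Poincaré–Birkhoff–Witt (PBW) theorem. Etingof therefore defined Lie algebras by imposing all the identities satisfied by commutators, and left open whether PBW holds for them. We show that it fails for every $p$, even for Lie subalgebras of associative algebras. We also prove the PBW theorem that does hold in the higher Verlinde category $\mathrm{Ver}_{p^n}$: there are $n$ obstructions, of degrees $p,p^2,\dots,p^n$. They come from cycles in *graphs of words*, modelled on Dular's graphs of forests. As an application of our estimates on symmetric powers, we show that tensor functors to $\mathrm{Ver}_{p^n}$ are unique for odd $p$.

**Contents.** 1. Introduction · 2. Obstructions to the PBW property · 3. Symmetric algebras in higher Verlinde categories · 4. The PBW theorem and Etingof's question · 5. Application to the uniqueness of fibre functors

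## 1. Introduction

### 1.1. Background

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. A *symmetric tensor category* is a $\Bbbk$-linear abelian rigid symmetric monoidal category with objects of finite length and $\operatorname{End}(\mathbf 1)=\Bbbk$. An *operadic Lie algebra* in it is an ind-object $\mathfrak g$ with an antisymmetric bracket $b\colon\mathfrak g\otimes\mathfrak g\to\mathfrak g$ satisfying the Jacobi identity. Its enveloping algebra $U(\mathfrak g)$ is filtered by word length, and there is an epimorphism from the symmetric algebra,
$$S\mathfrak g\longrightarrow\operatorname{gr}U(\mathfrak g).$$
We say that $\mathfrak g$ is *PBW* if this is an isomorphism.

In characteristic zero every operadic Lie algebra is PBW. In characteristic $p$ more axioms are needed, such as $[x,x]=0$ for $p=2$, or $[[x,x],x]=0$ for superalgebras when $p=3$. Etingof [Eti18] found a similar axiom for each $p\geq5$, the *$p$-Jacobi identity*, in the Verlinde category $\mathrm{Ver}_p$.

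He also proposed a general definition. An operadic Lie algebra $\mathfrak g$ is a *Lie algebra* if it satisfies every identity of commutators. Precisely, the evaluation map from the free operadic Lie algebra on the object $\mathfrak g$ to $\mathfrak g$ must vanish on the kernel of the natural map to the tensor algebra of $\mathfrak g$. A subobject of an associative algebra that is closed under commutators is a Lie algebra. Hence so is every PBW operadic Lie algebra. The converse was left open in [Eti18].

**Question** (Etingof). *Is every Lie algebra in a symmetric tensor category PBW?*

Etingof proved that the answer is yes in $\mathrm{Ver}_p$. By a theorem of Coulembier, Etingof and Ostrik [CEO23], this covers all Frobenius exact categories of moderate growth. Kaufer [Kau18] proved a PBW theorem in $\mathrm{Ver}_4^+$, the simplest category that is not Frobenius exact.

These are the first cases in a larger family. Benson, Etingof and Ostrik [BE19, BEO23] and Coulembier [Cou21] constructed the *higher Verlinde categories*
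$$\mathrm{Ver}_p\subset\mathrm{Ver}_{p^2}\subset\mathrm{Ver}_{p^3}\subset\cdots.$$
It is conjectured in [BEO23] that every symmetric tensor category of moderate growth has a tensor functor to their union. They are therefore the natural place to decide the question.

### 1.2. Results and strategy

#### 1.2.1. Main result

Let $U^N$ be the object generated by words of length $\leq N$ in $\mathfrak g$, modulo only those defining relations of $U(\mathfrak g)$ that have length $\leq N$. In Section 2 we construct an explicit *obstruction*
$$\omega_N\colon H_1(\mathfrak S_N;\mathfrak g^{\otimes N})\longrightarrow U^{N-1}.$$
It adds up the brackets produced along a cycle of exchanges of adjacent letters.

**Theorem 1** (PBW theorem in higher Verlinde categories). *Let $p$ be any prime and $n\geq1$.*

1. *An operadic Lie algebra in $\mathrm{Ver}_{p^n}$, or in a category with a tensor functor to $\mathrm{Ver}_{p^n}$, is PBW if and only if $\omega_p,\omega_{p^2},\dots,\omega_{p^n}$ vanish.*
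2. *If $n\geq2$, some associative algebra of finite length in $\mathrm{Ver}_{p^n}$ has a nilpotent Lie subalgebra with $\omega_N=0$ for all $N<p^n$ and $\omega_{p^n}\neq0$.*

*In particular, Etingof's question has a negative answer in every positive characteristic.*

This combines Theorems 4.1.1 and 4.2.1. The smallest of our counterexamples is a Heisenberg algebra in $\mathrm{Ver}_4$. Its central element is non-zero in the enveloping algebra, but has square zero.

#### 1.2.2. Strategy and side results

The method comes from Dular's presentation of the primitive Lie algebra of Feynman diagrams [Dul24]. He attaches a smaller diagram to each exchange of two adjacent legs, and studies the sums of these diagrams along cycles in a *graph of forests*. For labelled forests, the cycles are generated by squares and hexagons. Forgetting the labels creates new cycles, which he removes by a transfer argument over $\mathbb Q$.

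We apply this scheme to words in $\mathfrak g$. Squares and hexagons contribute zero, and the new cycles form $H_1(\mathfrak S_N;\mathfrak g^{\otimes N})$. We cannot average over $\mathfrak S_N$, but we can still transfer to a Young subgroup of index prime to $p$.

**Theorem 2** (Obstructions have prime power degree (Theorem 2.2.3)). *In any symmetric tensor category over $\Bbbk$, an operadic Lie algebra is PBW if and only if $\omega_{p^j}=0$ for all $j\geq1$.*

To shorten this list, we bound the syzygies of $S\mathfrak g$. The main input is a vanishing theorem. Here $\Gamma^iV$ is the Weyl module of $SL_2$ of highest weight $i$, and $F$ is the realization functor of Section 3.1.

**Theorem 3** (Vanishing of symmetric powers (Theorem 3.2.1)). *Let $1\leq i\leq p^n-2$, with $i<2^{n-1}$ if $p=2$. Then $S^{p^n-i}(F\Gamma^iV)=0$ in $\mathrm{Ver}_{p^n}$.*

From this we deduce that $\operatorname{Tor}_3$ of any symmetric algebra in $\mathrm{Ver}_{p^n}$ lies in degrees $<2p^n$. Together with Theorem 2, this gives the first part of Theorem 1.

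The counterexamples come from Jacobson's formula for $(u+v)^p$, which Cohn [Coh63] used to construct non-embeddable Lie algebras over rings. Here we iterate the formula. The resulting relation kills a $p^{n-1}$-st power and leaves the Lie algebra itself embedded.

Theorem 3 has a second consequence. It was proved for $p=2$ in [CEO24]; we do not know of an earlier proof for odd $p$ and $n\geq2$.

**Theorem 4** (Uniqueness of fibre functors (Theorem 5.1.2)). *For odd $p$, every symmetric tensor category has at most one tensor functor to $\mathrm{Ver}_{p^n}$, up to isomorphism.*

### 1.3. Further directions

#### 1.3.1. Other categories

If the conjecture of [BEO23] holds, Theorem 1 gives a finite PBW criterion for every operadic Lie algebra of finite length in a category of moderate growth. Beyond moderate growth we only have Theorem 2.

#### 1.3.2. Group schemes

We do not decide whether the Lie algebra of an affine group scheme in $\mathrm{Ver}_{p^n}$ is always PBW. Theorem 1 reduces this to the vanishing of $n$ morphisms.

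### 1.4. Notations

We write $q=p^n$ and $r=p^{n-1}$. The coinvariants and invariants of $\mathfrak S_N$ on $X^{\otimes N}$ are $S^NX$ and $\Gamma^NX$. Tensor functors are $\Bbbk$-linear, symmetric and exact, hence faithful.

Tensoring with a non-zero object is exact and faithful, and we use this without comment. "Elements" of an object are generalized elements, as in a diagram chase. Permuting the variables in a multilinear formula means applying the symmetry of the category.

## 2. Obstructions to the PBW property

In this section $\mathfrak g$ is an operadic Lie algebra in an arbitrary symmetric tensor category over $\Bbbk$. Section 2.1 restates the PBW property as the injectivity of a chain of maps. Section 2.2 describes their kernels by cycles in graphs of words and proves Theorem 2. Section 2.3 compares these cycles with syzygies of $S\mathfrak g$. For Lie algebras over rings, a related obstruction theory is due to Higgins [Hig69].

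### 2.1. Truncated enveloping algebras

On a tensor power of $\mathfrak g$, let $s_i$ exchange the factors $i$ and $i+1$, and let $b_i$ bracket them. Define
$$U^N=U^N(\mathfrak g):=\Big(\bigoplus_{j\leq N}\mathfrak g^{\otimes j}\Big)\Big/\sum_{1\leq i<j\leq N}(1-s_i-b_i)(\mathfrak g^{\otimes j}).$$
Concatenation gives products $U^a\otimes U^{a'}\to U^{a+a'}$. There are natural maps $\iota_N\colon U^{N-1}\to U^N$, with colimit $U(\mathfrak g)$.

Think of $\mathfrak g^{\otimes N}$ as the vertices of a graph, with one edge from $x$ to $s_ix$ for each $i$. The cycles of this *graph of words* form the object
$$Z_N:=\Big\{(x_1,\dots,x_{N-1})\in(\mathfrak g^{\otimes N})^{\oplus(N-1)}\ \Big|\ \sum_i(1-s_i)x_i=0\Big\}.$$
Let $\psi_N\colon Z_N\to U^{N-1}$ send $(x_i)$ to $\sum_ib_ix_i$. By definition, $U^N$ is the quotient of $U^{N-1}\oplus\mathfrak g^{\otimes N}$ by the elements $(-b_ix,(1-s_i)x)$. Therefore
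$$\ker\iota_N=\psi_N(Z_N),\qquad\operatorname{coker}\iota_N=S^N\mathfrak g.\tag{2.1}$$

**Lemma 2.1.1.** *The algebra $\mathfrak g$ is PBW if and only if every $\iota_N$ is a monomorphism.*

*Proof.* If they are all monomorphisms, the $U^N$ form the length filtration of $U(\mathfrak g)$, and (2.1) identifies its graded pieces.

Conversely, let $\mathfrak g$ be PBW, and suppose by induction that $U^{N-1}\to U(\mathfrak g)$ is a monomorphism. Then so is $\iota_N$. The kernel of $U^N\to U(\mathfrak g)$ maps to zero in $S^N\mathfrak g=\operatorname{gr}_NU(\mathfrak g)$. It thus lies in $U^{N-1}$, and is zero. $\square$

### 2.2. Permutographs and graphs of words

#### Graph of labelled words

The *graph of labelled words* has vertex set $\mathfrak S_N$ and edges $\{w,s_iw\}$. It is the permutograph $P_{(1,\dots,1)}$ of [Dul24]. To the directed edge $w\to s_iw$ we attach the morphism
$$b_iw\colon\mathfrak g^{\otimes N}\longrightarrow U^{N-1}.$$

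**Lemma 2.2.1.** *The sum $\varphi_w$ of these morphisms along a path from $1$ to $w$ does not depend on the path. Moreover, $\varphi_{w'w}=\varphi_w+\varphi_{w'}w$.*

*Proof.* Every cycle decomposes into back-and-forth paths, squares and hexagons, by [Dul24, §2.3] or by the Coxeter presentation of $\mathfrak S_N$. Right translation of a path precomposes its sum with a permutation, so we may base these cycles at $1$.

A back-and-forth path gives $b_i(1+s_i)=0$.

For $j\geq i+2$, the square on $s_i,s_j$ gives
$$b_i(1-s_j)-b_j(1-s_i)=(1-s_{j-1})b_i-(1-s_i)b_j=b_{j-1}b_i-b_ib_j=0,\tag{2.2}$$
where the middle equality holds in $U^{N-1}$.

For a hexagon, call the three letters involved $x,y,z$. The two paths from $xyz$ to $zyx$ give
$$[x,y]z+y[x,z]+[y,z]x\qquad\text{and}\qquad x[y,z]+[x,z]y+z[x,y].$$
Their difference in $U^{N-1}$ is $[[x,y],z]+[[z,x],y]+[[y,z],x]=0$.

For the last statement, follow a path from $1$ to $w$ by the right translate of a path from $1$ to $w'$. $\square$

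#### Forgetting the labels

By Lemma 2.2.1, the formula
$$w\cdot(u,x):=(u+\varphi_wx,\ wx)$$
defines an action of $\mathfrak S_N$ on $E_N:=U^{N-1}\oplus\mathfrak g^{\otimes N}$. Since $\varphi_{s_i}=b_i$, its coinvariants are $U^N$. We have an equivariant extension
$$0\to U^{N-1}\to E_N\to\mathfrak g^{\otimes N}\to0,\tag{2.3}$$
with trivial action on the left. Group homology with coefficients in an object is defined as usual, by tensoring with a free resolution of $\Bbbk$.

**Definition 2.2.2.** The *obstruction* $\omega_N$ is the connecting morphism of (2.3). It fits into the exact sequence
$$H_1(\mathfrak S_N;\mathfrak g^{\otimes N})\xrightarrow{\ \omega_N\ }U^{N-1}\xrightarrow{\ \iota_N\ }U^N\to S^N\mathfrak g\to0.$$

Thus $\omega_N=0$, $\psi_N=0$ and the injectivity of $\iota_N$ are equivalent. Note that $\omega_1=0$.

**Theorem 2.2.3.** *If $N$ is not a power of $p$ and $\omega_a=0$ for all $a<N$, then $\omega_N=0$. Consequently, $\mathfrak g$ is PBW if and only if $\omega_{p^j}=0$ for all $j\geq1$.*

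*Proof.* Choose $0<a<N$ with $\binom Na$ prime to $p$, and put $a'=N-a$. Transfer followed by corestriction is multiplication by $\binom Na$. Hence
$$H_1(\mathfrak S_a\times\mathfrak S_{a'};\mathfrak g^{\otimes N})\longrightarrow H_1(\mathfrak S_N;\mathfrak g^{\otimes N})$$
is an epimorphism. The Künneth formula holds because $\otimes$ is exact. So the source is covered by
$$H_1(\mathfrak S_a;\mathfrak g^{\otimes a})\otimes\mathfrak g^{\otimes a'}\quad\text{and}\quad\mathfrak g^{\otimes a}\otimes H_1(\mathfrak S_{a'};\mathfrak g^{\otimes a'}).$$

Concatenation $E_a\otimes\mathfrak g^{\otimes a'}\to E_N$ is an $\mathfrak S_a$-equivariant map of extensions of $\mathfrak g^{\otimes N}$. On the first object, $\omega_N$ is therefore $\omega_a\otimes\mathrm{id}$ followed by concatenation, which is zero. The second object is treated in the same way.

The last statement follows by induction on $N$ and Lemma 2.1.1. $\square$

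### 2.3. Cycles and syzygies

Let $A$ be a non-negatively graded algebra with $A_0=\mathbf 1$, and let $M$ be a graded left module. Write $\operatorname{Tor}^A_j(M)$ for the homology of the bar complex $A_+^{\otimes\bullet}\otimes M$. These graded objects have long exact sequences in $M$. On a *free* module $A\otimes W$ they equal $W$ for $j=0$ and vanish for $j>0$. They can therefore be computed from any free resolution.

For $A=SX$, the definition of symmetric powers gives an exact sequence
$$0\to K\to A\otimes X\otimes X\xrightarrow{\ \partial\ }A\otimes X\to A\to\mathbf 1\to0,\tag{2.4}$$
where $\partial(a\otimes y\otimes z)=ay\otimes z-az\otimes y$ and $K=K(X):=\ker\partial$. Hence $\operatorname{Tor}^A_2(\mathbf 1)$ lies in degree $2$, and
$$\operatorname{Tor}^A_3(\mathbf 1)_N=K_N/XK_{N-1}\qquad\text{for }N\geq3.\tag{2.5}$$

For ordinary algebras, the role of $\operatorname{Tor}_3$ in PBW questions is well known [BG96, CS07]. We need the following version.

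**Proposition 2.3.1.** *Let $N\geq3$. If $\omega_{N-1}=0$ and $\operatorname{Tor}^{S\mathfrak g}_3(\mathbf 1)_N=0$, then $\omega_N=0$.*

*Proof.* Adding a letter on the left or on the right embeds $\mathfrak g\otimes Z_{N-1}$ and $Z_{N-1}\otimes\mathfrak g$ in $Z_N$. The map $\psi_N$ vanishes on both, because $\psi_{N-1}=0$. By (2.2) it also vanishes on *squares*, that is, on cycles whose only entries are $x_i=(1-s_j)y$ and $x_j=-(1-s_i)y$, with $j\geq i+2$. We show that these three kinds of cycles span $Z_N$.

Let $\pi_N$ send a cycle $(x_i)$ to the class of $x_{N-1}$ in $S^{N-2}\mathfrak g\otimes\mathfrak g\otimes\mathfrak g$. An element $x$ is the last entry of a cycle exactly when $(1-s_{N-1})x$ vanishes in $S^{N-1}\mathfrak g\otimes\mathfrak g$. So the image of $\pi_N$ is $K_N$, and likewise the image of $\pi_{N-1}$ is $K_{N-1}$. By (2.5) we have $K_N=\mathfrak gK_{N-1}$, hence
$$Z_N=\mathfrak g\otimes Z_{N-1}+\ker\pi_N.$$

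For a cycle in $\ker\pi_N$ we can write $x_{N-1}=\sum_{i\leq N-3}(1-s_i)y_i$. Adding squares with $j=N-1$ makes this entry zero. A cycle whose last entry is zero lies in $Z_{N-1}\otimes\mathfrak g$. $\square$

## 3. Symmetric algebras in higher Verlinde categories

We now bound $\operatorname{Tor}_3$ for symmetric algebras in $\mathrm{Ver}_q$. Section 3.1 transports computations from $SL_2$-modules to $\mathrm{Ver}_q$. Section 3.2 proves Theorem 3, and Section 3.3 deduces the bound by induction on length.

### 3.1. Realizing $SL_2$-modules

Modules are finite-dimensional rational representations of $SL_2$ over $\Bbbk$. Let $V$ be the standard module. Write $L_i$ and $T_i$ for the simple and the indecomposable tilting module of highest weight $i$, and $M^{(j)}$ for the $j$-th Frobenius twist. The module $L_i$ is a quotient of the Weyl module $\Gamma^iV\cong(S^iV)^*$.

We use the following standard facts [Jan03, II.3, II.4, II.E].

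- Tilting modules are closed under tensor products, duals and summands, and extensions between them split.
- A tilting module has a filtration by Weyl modules in which the trivial factors come last and form a trivial quotient.
- Steinberg's tensor product theorem holds. In particular, for $0\leq a\leq p-1$,
$$L_{p^j-1}\otimes L_a^{(j)}=L_{(a+1)p^j-1}=\Gamma^{(a+1)p^j-1}V=T_{(a+1)p^j-1}.\tag{3.1}$$

**Theorem 3.1.1** ([BEO23, Cou21]). *There is a finite symmetric tensor category $\mathrm{Ver}_q$ with a $\Bbbk$-linear symmetric monoidal functor $F$ from tilting modules to $\mathrm{Ver}_q$, such that $FT_i=0$ if and only if $i\geq q-1$. The indecomposable projective objects are the $FT_i$ with $r-1\leq i\leq q-2$.*

Put $\mathrm{St}:=L_{r-1}=T_{r-1}$. Call a module $M$ *admissible* if $\mathrm{St}\otimes M$ is tilting, and *small* if its weights are $\leq q-1$. The idea of extending $F$ to admissible modules is not ours; see [BEO23] and Newton [New]. We include a proof of what we use.

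**Lemma 3.1.2.**

1. *Admissible modules are closed under tensor products, duals and extensions. Small modules are admissible.*
2. *The functor $F$ extends to a symmetric monoidal functor on admissible modules, which preserves short exact sequences. In particular, it is exact on the abelian category of small modules.*
3. *We have $F(S^aV)\neq0$ for $0\leq a\leq q-2$, and $F(S^{q-1}V)=F(\Gamma^{q-1}V)=0$.*

*Proof.* (1) The module $\mathrm{St}$ is self-dual, and so is a summand of $\mathrm{St}^{\otimes3}$. This gives closure under duals and tensor products. Closure under extensions holds because extensions of tilting modules split.

For $j\leq n-1$, highest weights show that $\mathrm{St}$ is a summand of $L_{p^j-1}\otimes V^{\otimes(r-p^j)}$. By (3.1), $L_a^{(j)}$ is then admissible for $a\leq p-1$. Every small simple module is a tensor product of these.

(2) Let $Q=\mathrm{St}^*\otimes\mathrm{St}$, with evaluation $\epsilon\colon Q\to\Bbbk$. As $F\mathrm{St}\neq0$, the map $F\epsilon$ is an epimorphism. So $\mathbf 1$ is the cokernel of $F(\epsilon\otimes1-1\otimes\epsilon)$. For admissible $M$, use the same map to define
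$$FM:=\operatorname{coker}\big(F(Q\otimes Q\otimes M)\to F(Q\otimes M)\big).$$
This agrees with $F$ on tilting modules. Exactness of $\otimes$ gives a natural isomorphism $FM\otimes FM'\cong F(M\otimes M')$, first for tilting $M$, and then for admissible $M$ by taking cokernels. Associativity and symmetry can be checked after the epimorphisms $F(Q\otimes M)\to FM$, hence on tilting modules, where they hold.

A short exact sequence of admissible modules splits after tensoring with $\mathrm{St}$. Its image under $F$ is thus exact after tensoring with $F\mathrm{St}$, and so is exact.

(3) The vanishing follows from (3.1) and duality. For $1\leq a\leq q-2$, the module $S^{a-1}V$ embeds in the small module $S^aV\otimes V$. So $F(S^aV)=0$ would imply $F(S^{a-1}V)=0$, and eventually $\mathbf 1=0$. $\square$

### 3.2. The vanishing theorem

Write $V_a=S^aV$. View $V_a\otimes V_{a'}$ as the forms of bidegree $(a,a')$ in two vectors $\xi,\eta\in\Bbbk^2$. Multiplication by $\delta=\det(\xi,\eta)$ and restriction to the diagonal give an exact sequence
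$$0\to V_{a-1}\otimes V_{a'-1}\xrightarrow{\ \delta\ }V_a\otimes V_{a'}\xrightarrow{\ m\ }V_{a+a'}\to0.\tag{3.2}$$
It stays exact under $F$ when $a+a'\leq q-1$. The proof below is an equivariant form of McCoy's degree-lowering argument for zero divisors in polynomial rings [McC42].

**Theorem 3.2.1.** *Let $1\leq i\leq q-2$, with $i<q/2$ if $p=2$. Then $S^{q-i}(F\Gamma^iV)=0$.*

*Proof.* Put $X=FV_i$. By duality it suffices to show that $\Gamma^{q-i}X=0$. For $0\leq d\leq q-1-i$, consider
$$\mu_d\colon\Gamma^{d+1}X\otimes FV_d\ \subset\ \Gamma^dX\otimes X\otimes FV_d\xrightarrow{\ 1\otimes Fm\ }\Gamma^dX\otimes FV_{i+d}.$$
We claim that $\mu_d$ is a monomorphism. This proves the theorem: for $d=q-1-i$ the target is zero, while $FV_d\neq0$.

The map $\mu_0$ is the identity. Let $d\geq1$, and assume the claim for $d-1$.

**An identity between module maps.** The sequence (3.2) for $(i,d)$ splits after tensoring with $\mathrm{St}$. Choose equivariant maps
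$$\sigma\colon\mathrm{St}\otimes V_{i+d}\to\mathrm{St}\otimes V_i\otimes V_d,\qquad\rho\colon\mathrm{St}\otimes V_i\otimes V_d\to\mathrm{St}\otimes V_{i-1}\otimes V_{d-1}$$
with $m\sigma=1$, $\rho\delta=1$ and $\delta\rho+\sigma m=1$. For $f,f'\in V_i$ and $w\in\mathrm{St}\otimes V_{i+d}$, set
$$\beta(f',f)=\frac{f'(\eta)f(\xi)-f'(\xi)f(\eta)}{\delta},\qquad\tau(f',w)=\frac{f'(\xi)w(\eta)-f'(\eta)\,\sigma(w)(\xi,\eta)}{\delta}.$$
Both numerators vanish on the diagonal, so $\beta$ and $\tau$ are well-defined equivariant maps. For $s\in\mathrm{St}$ and $g\in V_d$ we have
$$f'(\eta)\,\rho(s\otimes f\otimes g)=s\otimes\beta(f',f)\,g(\eta)+\tau(f',s\otimes fg)\tag{3.3}$$
in $\mathrm{St}\otimes V_{i-1}\otimes V_{i+d-1}$. Indeed, after multiplication by $\delta$ both sides equal
$$f'(\eta)\big(s\otimes f(\xi)g(\eta)-\sigma(s\otimes fg)\big).$$
All the modules involved are tensor products of small modules, so we may apply $F$ to (3.3).

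**The map $F\beta$ vanishes on $\Gamma^2X$.** For odd $p$ this holds because $\beta$ is antisymmetric in $f',f$. For $p=2$, the composite $\delta\beta$ is the symmetry minus the identity, and $F\delta$ is a monomorphism because $2i\leq q-1$.

**The induction step.** Let $Y=\ker\mu_d$. By (3.2), $Y=(1\otimes F\delta)(Y')$ for a subobject
$$Y'\subset\Gamma^dX\otimes FV_{i-1}\otimes FV_{d-1}.$$
Apply (3.3) to $F\mathrm{St}\otimes Y$, with $f'$ and $f$ the last two factors of $\Gamma^{d+1}X$. The first term on the right vanishes, because $Y$ is symmetric in these factors. The second vanishes because $Y$ is killed by $Fm$.

Since $\rho\delta=1$, the left side is $\mathrm{id}_{F\mathrm{St}}$ tensored with the restriction to $Y'$ of $\mu_{d-1}$, acting on $\Gamma^dX$ and $FV_{d-1}$. This is a monomorphism by induction. Hence $Y'=0$ and $Y=0$. $\square$

**Corollary 3.2.2.** *Every non-zero object $X$ of $\mathrm{Ver}_q$ has a non-zero subobject $Y$ such that $Y\cong\mathbf 1$ or $S^{q-1}Y=0$.*

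*Proof.* Choose a non-zero map $FT_j\to X$ with $j\leq q-2$, and a composition series of $T_j$. The first step on which the map is non-zero gives a non-zero map $FL_i\to X$ with $i\leq q-2$. Let $Y$ be its image. If $i=0$, then $Y\cong\mathbf 1$.

Otherwise $Y$ is a quotient of $F\Gamma^iV$, and we apply Theorem 3.2.1. For $p=2$ we must check that $i<r$. If not, $V^{(n-1)}$ is a tensor factor of $L_i$. But $F\mathrm{St}\otimes FV^{(n-1)}=FT_{q-1}=0$ by (3.1), so $FL_i=0$, a contradiction. $\square$

### 3.3. Syzygies of symmetric algebras

Let $Y\subset X$ be objects, with quotient $\bar X$. Put $A=SX$ and $\bar A=S\bar X=A/AY$. Let $B\subset A$ be the subalgebra generated by $Y$. It can be a proper quotient of $SY$. The next lemma adapts the freeness argument of Milnor and Moore [MM65].

**Lemma 3.3.1.** *We have $\operatorname{Tor}^A_j(\bar A)\cong\operatorname{Tor}^B_j(\mathbf 1)$ for all $j$.*

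*Proof.* Filter $A$ by the right $B$-modules $A_{\leq d}B$. Multiplication induces an epimorphism
$$\bar A_d\otimes B\longrightarrow A_{\leq d}B/A_{\leq d-1}B.\tag{3.4}$$
Give $A$ the coproduct for which $X$ is primitive, and consider $A\to A\otimes A\to\bar A_d\otimes A$. This map is right $B$-linear, kills $A_{\leq d-1}$, and sends $a\in A_d$ to $\bar a\otimes1$. Its composite with (3.4) is the inclusion $\bar A_d\otimes B\subset\bar A_d\otimes A$. So (3.4) is an isomorphism.

Now let $B\otimes W_\bullet$ be a free resolution of $\mathbf 1$ over $B$. The complex $A\otimes_B(B\otimes W_\bullet)=A\otimes W_\bullet$ has a filtration, finite in each degree, whose quotients are the resolutions $\bar A_d\otimes B\otimes W_\bullet$. It is therefore a free resolution of $\bar A$ over $A$. Both sides of the lemma are the homology of the resulting complex $W_\bullet$. $\square$

**Theorem 3.3.2.** *For every ind-object $X$ of $\mathrm{Ver}_q$, the object $\operatorname{Tor}^{SX}_3(\mathbf 1)$ lies in degrees $<2q$.*

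*Proof.* The construction commutes with filtered colimits. We may thus assume that $X$ has finite length, and argue by induction on it. The case $X=0$ is trivial. Otherwise choose $Y\subset X$ as in Corollary 3.2.2.

By (2.4), (2.5) and induction, there is an exact sequence
$$\bar A\otimes W_3\to\bar A\otimes W_2\to\bar A\otimes W_1\to\bar A\otimes W_0\to\mathbf 1\to0.\tag{3.5}$$
Here $W_a=\bar X^{\otimes a}$ lies in degree $a$ for $a\leq2$, and $W_3=K(\bar X)_{<2q}$. Break (3.5) into short exact sequences of $A$-modules and use Lemma 3.3.1. This gives two statements.

- **(a)** Each degree occurring in $\operatorname{Tor}_3^A(\mathbf 1)$ occurs in $\operatorname{Tor}^B_{3-a}(\mathbf 1)\otimes W_a$ for some $0\leq a\leq3$.
- **(b)** Each degree occurring in $\operatorname{Tor}_2^A(\bar A_+)$ occurs in $\operatorname{Tor}^B_{3-a}(\mathbf 1)\otimes W_a$ for some $1\leq a\leq3$.

**Either $B_q=0$, or $B=\Bbbk[x]$.** If $S^{q-1}Y=0$, the first alternative holds. Otherwise $Y\cong\mathbf 1$, and it remains to show that $B=\Bbbk[x]/(x^h)$ forces $h\leq q$.

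Applying the coproduct to $x^h=0$ shows that $\binom ha=0$ in $\Bbbk$ for $0<a<h$. So $h$ is a power of $p$. Consider the exact sequence
$$\operatorname{Tor}_2^A(\bar A_+)\to\operatorname{Tor}_2^A(\bar A)\to\operatorname{Tor}_2^A(\mathbf 1).$$
The middle term is $\operatorname{Tor}_2^B(\mathbf 1)$, which is a copy of $\mathbf 1$ in degree $h$. The right term lies in degree $2$. By (b), the left term lies in degree $h+1$, in degree $3$, and in degrees $<2q$. Hence $h<2q$. As $h$ is a power of $p$, we get $h\leq q$.

**The bound.** We claim that $\operatorname{Tor}^B_j(\mathbf 1)$ lies in degrees at most $0,\,1,\,q,\,2q-1$ for $j=0,1,2,3$ respectively. This is clear for $B=\Bbbk[x]$. If $B_q=0$, begin a free resolution with $B\otimes Y\to B$. Its kernel $K'$ lies in degrees $\leq q$. The kernel of $B\otimes K'\to K'$ then lies in degrees $\leq2q-1$, which proves the claim.

By (a), the degrees of $\operatorname{Tor}_3^A(\mathbf 1)$ are at most $\max(2q-1,\,q+1,\,3)=2q-1$. $\square$

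## 4. The PBW theorem and Etingof's question

### 4.1. The criterion

**Theorem 4.1.1.** *Let $\mathfrak g$ be an operadic Lie algebra in a symmetric tensor category with a tensor functor to $\mathrm{Ver}_{p^n}$. Then $\mathfrak g$ is PBW if and only if $\omega_{p^j}=0$ for $1\leq j\leq n$.*

*Proof.* A tensor functor is faithful and commutes with the constructions of Section 2, so we may work in $\mathrm{Ver}_q$. The condition is necessary by Theorem 2.2.3.

Conversely, assume that it holds. We prove $\omega_N=0$ by induction on $N\geq2$. If $N<2q$, then either $N$ is one of $p,\dots,p^n$, or it is not a power of $p$ and Theorem 2.2.3 applies. If $N\geq2q$, apply Theorem 3.3.2 and Proposition 2.3.1. Lemma 2.1.1 concludes the proof. $\square$

### 4.2. A Lie algebra that is not PBW

Let $n\geq2$. Consider the graded $SL_2$-module
$$\mathfrak h=V\oplus\bigoplus_{j=0}^{p-2}(S^jV)\,e,$$
where $V$ has degree $1$ and $e$ is an invariant symbol of degree $2$. For $u,v\in V$ and forms $f,f'$, define
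$$[u,v]=\det(u,v)\,e,\qquad[u,fe]=-[fe,u]=(uf)\,e,\qquad[fe,f'e]=0,$$
with terms of degree $>p$ set to zero.

This is an ordinary Lie algebra over $\Bbbk$. The Jacobi identity follows from the commutativity of $SV$ and from
$$\det(v,w)u+\det(w,u)v+\det(u,v)w=0.$$
The top component $C=\mathfrak h_p\cong L_{p-2}$ is central. For $p=2$, $\mathfrak h$ is the Heisenberg algebra.

Since $\mathfrak h$ is small, $\mathfrak g:=F\mathfrak h$ is a nilpotent operadic Lie algebra in $\mathrm{Ver}_q$. Below, lower indices on enveloping algebras refer to the grading induced from $\mathfrak h$.

**Theorem 4.2.1.** *The algebra $\mathfrak g$ is a Lie subalgebra of an associative algebra of finite length. It satisfies $\omega_N=0$ for $N<q$, and $\omega_q\neq0$. More precisely, a non-zero subobject of $S^r(FC)$ maps to zero in $U(\mathfrak g)$.*

*Proof.* **The lower obstructions vanish.** The weights of $\mathfrak h$ are at most $p-1$, so $\mathfrak h^{\otimes N}$ is small for $N\leq r$. By Lemma 3.1.2, $U^N(\mathfrak g)=FU^N(\mathfrak h)$ for these $N$. The classical PBW theorem for $\mathfrak h$ then shows that $\iota_N$ is a monomorphism for $N\leq r$. There is no power of $p$ strictly between $r$ and $q$, so $\omega_N=0$ for all $N<q$ by Theorem 2.2.3.

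**The algebra $\mathfrak g$ embeds.** Words of degree $\leq p$ have length $\leq p$, so $U(\mathfrak g)$ and $U^p(\mathfrak g)$ agree in degrees $\leq p$. Since $p<q$, the map $\mathfrak g\to U^p(\mathfrak g)$ is a monomorphism. Hence $\mathfrak g$ embeds in $U(\mathfrak g)/U(\mathfrak g)_{>p}$, which has finite length.

**A relation in degree $q$.** Let $W=U^{q-1}(\mathfrak h)_q$. By the classical PBW theorem it is a submodule of $U(\mathfrak h)$. A word of degree $q$ and length $<q$ contains a letter outside $V$, so its weights are $\leq q-2$. Thus $W$ is presented by small modules, and
$$FW=U^{q-1}(\mathfrak g)_q.$$

Consider the module
$$I=\bigoplus_{i=1}^{q-1}(1-s_i)V^{\otimes q}\cong\bigoplus_{i=1}^{q-1}V^{\otimes(i-1)}\otimes\Lambda^2V\otimes V^{\otimes(q-i-1)},$$
which is also small. Let $\alpha\colon I\to V^{\otimes q}$ be the sum of the inclusions. Define $\gamma\colon I\to W$ on the $i$-th summand by $(1-s_i)x\mapsto b_ix$. This is well defined, because the bracket is alternating. The maps $\alpha$ and $\gamma$ become equal in $U(\mathfrak h)$.

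The map $F(V\otimes V)\to F\Lambda^2V$ is an epimorphism, because $V\otimes V$ is small. The defining relations of $U^q(\mathfrak g)$ therefore show that $F\alpha$ and $F\gamma$ become equal in $U^q(\mathfrak g)$.

Now let $M=\alpha^{-1}(\Gamma^qV)\subset I$. The restriction of $\alpha$ to $M$ factors through the admissible module $\Gamma^{q-1}V\otimes V$, which $F$ sends to zero. So $F\alpha$ vanishes on $FM$. By exactness on small modules,
$$F(\gamma M)\subset\ker\big(\iota_q\colon U^{q-1}(\mathfrak g)\to U^q(\mathfrak g)\big).\tag{4.1}$$

**The relation is not trivial.** Choose $u,v\in V$ with $\det(u,v)=1$. The tensor $(u+v)^{\otimes q}-u^{\otimes q}-v^{\otimes q}$ is symmetric and vanishes in $S^qV$, so it lies in $\alpha(M)$. Hence $\gamma M$ contains the element $(u+v)^q-u^q-v^q$ of $U(\mathfrak h)$.

By Jacobson's formula, $(u+v)^p=u^p+v^p+\lambda$, where $\lambda\in C$ is a Lie polynomial of degree $p$. Its component of weight $p-2$ is $\operatorname{ad}(u)^{p-1}v=u^{p-2}e$, so $\lambda\neq0$. The elements $u^p$ and $v^p$ are central, since $\operatorname{ad}(u)^p=\operatorname{ad}(v)^p=0$. Raising to the power $r$ gives
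$$(u+v)^q-u^q-v^q=\lambda^r.$$

This is a non-zero element of the simple submodule
$$C'=\{z^r\mid z\in C\}\cong L_{p-2}^{(n-1)}$$
of $S^rC\subset W$. So $C'\subset\gamma M$. By (3.1) we have $\mathrm{St}\otimes C'\cong T_{(p-1)r-1}$, and $(p-1)r-1\leq q-2$. Hence $FC'\neq0$.

By (4.1), the non-zero subobject $FC'$ of $S^r(FC)=F(S^rC)\subset FW$ is killed by $\iota_q$. Thus $\omega_q\neq0$. $\square$

This completes the proof of Theorem 1.

**Remark 4.2.2.** Through the inclusions $\mathrm{Ver}_{p^j}\subset\mathrm{Ver}_{p^n}$, each of $p^2,\dots,p^n$ occurs as the degree of the first non-zero obstruction of a Lie algebra in $\mathrm{Ver}_{p^n}$. So no bound on the degree that depends only on $p$ can decide the PBW property, even among Lie subalgebras of associative algebras.

## 5. Application to the uniqueness of fibre functors

### 5.1. Maximal nilpotence and geometric reductivity

Following [CEO24], a symmetric tensor category is *maximally nilpotent* if $SY$ has finite length for every simple $Y\not\cong\mathbf 1$, and every non-split monomorphism $\mathbf 1\to X$ is nilpotent in $SX$. It is *geometrically reductive* if, for every non-zero $X\to\mathbf 1$, the induced map $S^NX\to\mathbf 1$ splits for some $N>0$.

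Coulembier, Etingof and Ostrik proved that a finite symmetric tensor category with both properties is *subterminal*: any symmetric tensor category has at most one tensor functor to it, up to isomorphism. They verified both properties for $\mathrm{Ver}_{2^n}$.

Call an object *trivial* if it is a direct sum of copies of $\mathbf 1$.

**Proposition 5.1.1.** *Let $p$ be odd. Every object $X$ of $\mathrm{Ver}_q$ has a trivial quotient $X_0$, possibly zero, such that the kernel $J$ of $SX\to SX_0$ is a nilpotent ideal.*

*Proof.* Suppose first that $\operatorname{Hom}(F\Gamma^iV,X)=0$ for all $1\leq i\leq q-2$. Using a Weyl filtration, every map $FT_j\to X$ with $j\leq q-2$ then factors through a trivial object. These maps cover $X$, so $X$ is trivial.

Otherwise, let $Y\neq0$ be the image of a map $F\Gamma^iV\to X$. By Theorem 3.2.1, $Y$ generates a nilpotent ideal of $SX$. The quotient is $S(X/Y)$, and we conclude by induction on length. $\square$

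**Theorem 5.1.2.** *For odd $p$, the category $\mathrm{Ver}_{p^n}$ is maximally nilpotent and geometrically reductive. It is therefore subterminal.*

*Proof.* Keep the notation of Proposition 5.1.1. If $X$ is simple and not $\mathbf 1$, then $X_0=0$, so $SX$ has finite length. A non-split monomorphism $\mathbf 1\to X$ maps to zero in $X_0$. It thus lies in $J$ and is nilpotent.

Let $f\colon X\to\mathbf 1$ be non-zero. The polynomial ring $S\mathbf 1$ is reduced, so $Sf$ kills $J$, and $f$ factors through $X_0$. Choose $z\colon\mathbf 1\to X_0$ with $f(z)=1$.

For $j\geq1$, the algebra $SX/J^{j+1}$ is a square-zero extension of $SX/J^j$. The connecting map
$$\partial\colon\operatorname{Hom}(\mathbf 1,SX/J^j)\longrightarrow\operatorname{Ext}^1(\mathbf 1,J^j/J^{j+1})$$
is a derivation. Indeed, multiplying the extensions pulled back along $a$ and $a'$ exhibits $\partial(aa')$ as the Baer sum $a\,\partial a'+a'\,\partial a$. So $\partial$ kills $p$-th powers.

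If $J^{j+1}=0$, it follows that $z^{p^j}$ lifts to a morphism $\mathbf 1\to S^{p^j}X$. This lift splits $S^{p^j}f$. $\square$
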